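\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sll}{\widehat{\mathfrak{sl}}_n}
\newcommand{\Uq}{U'_q(\sll)}
\newcommand{\Hh}{\widehat{H}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\Cut}{\operatorname{Cut}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\bs}[1]{\langle #1\rangle}

\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{df}{Definition}
\newtheorem*{rmk}{Remark}

\begin{document}

\title[The border strip decomposition]
{The border strip decomposition of level--$1$ modules of $U_q(\sll)$
by means of the coinvariant algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Takemura's theorem that, under the level--$0$ action of
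$\Uq$, a level--$1$ irreducible highest weight module is a direct sum of modules
attached to border strips. The theorem is reduced to a decomposition of the
coinvariant algebra of the symmetric group, which follows from a comparison of two
Hilbert series. Neither Macdonald polynomials nor the character of the level--$1$
module are used.
\end{abstract}

\maketitle

\section{Introduction}

Kashiwara, Miwa and Stern \cite{KMS} realized each level--$1$ irreducible highest
weight module of $U_q(\sll)$ as the quotient of a $q$--deformed Fock space by the
creation operators of a Heisenberg algebra. The Fock space also carries a family of
level--$0$ actions of $\Uq$ depending on a parameter $p$ \cite{TU}, and at $p=1$ the
action passes to the quotient \cite{STU}. Takemura \cite{T} proved that the quotient
is then a direct sum of finite--dimensional modules labelled by border strips. This
is the $q$--version of a conjecture of Kirillov, Kuniba and Nakanishi \cite{KKN}. A
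Yangian version for the basic module is due to Uglov \cite{U}, whose approach is
based on Jack polynomials and limits of Macdonald symmetric functions.

The proof in \cite{T} starts from the non--symmetric Macdonald polynomials, their
regularity at $p=1$ and a Pieri type rule. From these it derives relations in the
quotient, and a straightening argument with $R$--matrices, together with the known
dimensions of the border strip modules, turns the relations into an upper bound. The
character formula of \cite{KKN} is then needed to see that the bound is attained.

In the present paper we prove the same theorem without any of these steps. A
homogeneous component of the quotient comes, by Schur--Weyl duality, from a
homogeneous component of the coinvariant algebra of a symmetric group. At $p=1$ the
generalized eigenspaces of Cherednik's operators in the polynomial ring are labelled
by permutations, and each of them is a module over the symmetric polynomials. A count
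of monomials shows that this module is free of rank one. So the coinvariant algebra
has a simple spectrum, and its grading forces it to split according to border strips.
The character formula of \cite{KKN} comes out as a corollary.

The earlier work closest to this argument is that of Griffeth \cite{G}. Using
non--symmetric Jack polynomials, he decomposed the coinvariant algebra under the
graded affine Hecke algebra into the descent representations, which go back to
\cite{GS,ABR}. Our Proposition \ref{p:coinv} is the $q$--analogue of his theorem for
the symmetric group, with a different proof. The freeness just mentioned is akin to
the factorization of specialized non--symmetric Macdonald polynomials found by
Alexandersson and Sawhney \cite{AS}. The Hecke algebra modules of Section \ref{s:bs}
and the method of intertwiners are well known \cite{Ro,C,Ra}; we prove the little we
need about them. The only results we take from the literature are the constructions
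recalled in Section \ref{s:act}, which serve to define the objects in the theorem.

\section{The level--$0$ action of the quantum affine algebra $\Uq$}\label{s:act}

Throughout, $n\ge 2$, the number $q\in\C^\times$ is not a root of unity, and
$c=q-q^{-1}$. The algebra $\Uq$ has the Chevalley generators $E_i,F_i,K_i^{\pm1}$
$(0\le i<n)$ and the coproduct
\[
\Delta E_i=E_i\otimes K_i+1\otimes E_i,\qquad
\Delta F_i=F_i\otimes 1+K_i^{-1}\otimes F_i,\qquad
\Delta K_i=K_i\otimes K_i .
\]

\subsection{The affine Hecke algebra}

The algebra $\Hh_N$ is generated by $g_1,\dots,g_{N-1}$, which satisfy the braid
relations, and by commuting invertible elements $y_1,\dots,y_N$, subject to
\begin{equation}\label{e:hecke}
g_i^2=cg_i+1,\qquad g_iy_{i+1}g_i=y_i,\qquad g_iy_j=y_jg_i\quad(j\ne i,i+1).
\end{equation}
The generators used in \cite{STU,T} are $T_i=-qg_i^{-1}$ and $Y_j=y_j^{-1}$. The
subalgebra $H_N$ generated by the $g_i$ is semisimple and has the standard basis
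$g_u$ $(u\in\mathfrak S_N)$. The elements $y^\alpha g_u$ $(\alpha\in\Z^N)$ form a
basis of $\Hh_N$. All $\Hh_N$--modules will be right modules.

Let $V=\C^n$ have the basis $v_1,\dots,v_n$ and the matrix units $E^{i,j}$, with
indices read modulo $n$. As in \cite{TU}, put
\[
S=-q^{-1}\sum_i E^{i,i}\otimes E^{i,i}+c\sum_{1\le i<j\le n}E^{i,i}\otimes E^{j,j}
-\sum_{i\ne j}E^{i,j}\otimes E^{j,i}.
\]
Lower indices will show the tensor factors in which an operator acts. The rule
$g_i\mapsto S_{i,i+1}$ makes $V^{\otimes N}$ a left $H_N$--module. For an
$\Hh_N$--module $L$, the space
\[
\F(L)=L\otimes_{H_N}V^{\otimes N}
\]
is a $\Uq$--module \cite{CP,STU}. With $K^i=q^{E^{i,i}-E^{i+1,i+1}}$, the action is
\begin{equation}\label{e:action}
\begin{aligned}
E_i(f\otimes v)&=\sum_{j=1}^N fy_j^{\delta_{i,0}}\otimes
E_j^{i,i+1}K^i_{j+1}\cdots K^i_N\,v,\\
F_i(f\otimes v)&=\sum_{j=1}^N fy_j^{-\delta_{i,0}}\otimes
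(K^i_1\cdots K^i_{j-1})^{-1}E_j^{i+1,i}\,v,\\
K_i(f\otimes v)&=f\otimes K^i_1\cdots K^i_N\,v .
\end{aligned}
\end{equation}
The functor $\F$ is exact, because $H_N$ is semisimple.

\subsection{The $q$--wedge product}

Let $K_{i,j}$ exchange the variables $z_i$ and $z_j$ in
$\C[z_1^{\pm1},\dots,z_N^{\pm1}]$, and put
\[
g_{i,j}=\frac{q^{-1}z_i-qz_j}{z_i-z_j}(K_{i,j}-1)+q,\qquad \xi_{i,j}=K_{i,j}g_{i,j}.
\]
Cherednik's operators at $p=1$ are
\begin{equation}\label{e:Y}
Y_i^{(N)}=\xi_{i,i+1}^{-1}\cdots\xi_{i,N}^{-1}\;\xi_{1,i}\cdots\xi_{i-1,i}.
\end{equation}
The Laurent polynomials form an $\Hh_N$--module in which $g_i$ acts as $g_{i,i+1}$
and $y_i$ acts as $q^{N-1}(Y_i^{(N)})^{-1}$. It is clear from the formulas that this
action preserves the degree and commutes with multiplication by symmetric Laurent
polynomials.

The image of this module under $\F$ is the $q$--wedge product $\wedge^NV(z)$ with its
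level--$0$ action \cite[Section 4]{STU}. Write $u_k=z^mv_\epsilon$, where
$k=\epsilon-nm$ and $1\le\epsilon\le n$. The class of
$u_{k_1}\otimes\dots\otimes u_{k_N}$ is the wedge
$u_{k_1}\wedge\dots\wedge u_{k_N}$, called normally ordered when its indices strictly
decrease. The basis theorem and the normal ordering rules of \cite{KMS} give:

\begin{itemize}
\item[(W)] The normally ordered wedges are a basis. A wedge whose indices lie in an
interval is a linear combination of normally ordered wedges with indices in the same
interval.
\end{itemize}

\subsection{The $q$--deformed Fock space}

Fix $M\in\Z$, and let $s\in\{0,\dots,n-1\}$ be its residue modulo $n$. The Fock space
$F_M$ is spanned by the semi--infinite wedges $u_{k_1}\wedge u_{k_2}\wedge\cdots$ with
$k_i=M-i+1$ for large $i$. Adjacent factors obey the same relations as in the finite
case, and the normally ordered wedges are again a basis \cite{KMS}. Put
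$\deg(z^mv_\epsilon)=-m$, and give a finite or semi--infinite wedge the degree
$\sum_i(\deg u_{k_i}-\deg u_{M-i+1})$. Homogeneous components are marked by an upper
index, as in $F_M^k$.

A normally ordered wedge in $F_M$ of degree at most $l$ satisfies
\begin{equation}\label{e:tail}
k_i=M-i+1\qquad\text{for all } i>s+nl .
\end{equation}
Indeed, the numbers $k_i-(M-i+1)$ are non--negative and weakly decreasing. If
\eqref{e:tail} fails, they are positive at the $l+1$ places
$i=s+1,s+n+1,\dots,s+nl+1$. There $n$ divides $M-i+1$, so each of these places
contributes at least $1$ to the degree.

For $N=s+nl$, let $V_M^N\subset\wedge^NV(z)$ be the span of the normally ordered
wedges with all indices greater than $M-N$. By \eqref{e:tail} the map
\[
\rho:V_M^{N,k}\to F_M^k,\qquad
\omega\mapsto\omega\wedge u_{M-N}\wedge u_{M-N-1}\wedge\cdots
\]
is bijective for $k\le l$. The level--$0$ action on $F_M^k$ is defined as the action
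transported from the submodule $V_M^{N,k}$ by $\rho$. It is the same for all
$l\ge k$ \cite{TU,STU}.

The creation operators of the Heisenberg algebra are $B_{-b}=\sum_{i\ge1}z_i^{-b}$
$(b\ge1)$, where $z_i^{-b}$ replaces the index $k_i$ by $k_i+nb$. The subspace
$H'_-F_M=\sum_{b\ge1}B_{-b}F_M$ is stable under the level--$0$ action \cite{STU}, and
our object is the graded module $F_M/H'_-F_M$. Under the level--$1$ action, which
plays no part in the proof, this quotient is the irreducible highest weight module
$V(\Lambda_s)$ \cite{KMS}.

\section{Border strips and the representations attached to them}\label{s:bs}

\subsection{Border strips}

A border strip is a connected skew Young diagram without a $2\times2$ square. We write
$\theta=\bs{m_1,\dots,m_r}$ if its columns, read from right to left, have the heights
$m_1,\dots,m_r$. Put $N=|\theta|=m_1+\dots+m_r$ and
\[
\Cut(\theta)=\{m_1+\dots+m_j\mid 1\le j<r\},\qquad
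t(\theta)=\sum_{j\in\Cut(\theta)}j=\sum_{i=1}^{r-1}(r-i)m_i .
\]

By a \emph{word} we mean an arrangement $w=(w_1,\dots,w_N)$ of the letters
$1,\dots,N$. Exchanging $w_i$ and $w_{i+1}$ gives a word denoted by $w^i$. Let
$D_\theta$ be the set of words in which, for each $j<N$, the letter $j$ stands to the
left of $j+1$ if and only if $j\in\Cut(\theta)$. Every word belongs to exactly one
$D_\theta$.

Number the boxes of $\theta$ by $1,\dots,N$ along the strip, starting at the upper
right end. Let $\kappa(\theta)$ be the word obtained by reading the columns from left
to right, each from top to bottom. For example, $\kappa(\bs{2,1,3})=(4,5,6,3,1,2)$.
The set $D_\theta$ consists of the words in which every pair $j,j+1$ has the order
opposite to its order in $\kappa(\theta)$. Put $a_i=2(\kappa(\theta)_i-1)$, that is,
\begin{equation}\label{e:a}
a_{l+m_{j+1}+\dots+m_r}=2(l-1+m_1+\dots+m_{j-1})\qquad(1\le l\le m_j).
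\end{equation}

Let $\pi^{(N)}_{a_1,\dots,a_N}$ be the action of $\Uq$ on $V^{\otimes N}$ given by
\eqref{e:action} with the number $q^{a_j}$ in place of $y_j$. Let $P_{i,j}$ exchange
two tensor factors, and put
\[
\check R_{i,j}(\zeta)=\frac{\zeta S_{i,j}^{-1}-S_{i,j}}{\zeta-1}
=S_{i,j}-\frac{c\zeta}{\zeta-1},\qquad
R_\theta=\prod_{1\le i<j\le N}\check R_{i,j}(q^{a_i-a_j})P_{i,j},
\]
where the pairs $(i,j)$ decrease lexicographically from left to right.

\begin{df}
$V_\theta$ is the space $R_\theta V^{\otimes N}$ with the action
$\pi^{(N)}_{a_1,\dots,a_N}$. For the empty strip, $V_\emptyset$ is the trivial module.
\end{df}

\begin{rmk}
These are the modules in the main theorem of \cite{T}. In the statement printed
there, the sum in the subscript of \eqref{e:a} begins with $m_j$. It has to begin
with $m_{j+1}$, in agreement with Section 3.2 and Figure 2 of that paper.
\end{rmk}

\subsection{The representations of the affine Hecke algebra}

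For an $\Hh_N$--module $L$ and a word $w$, the space of weight $w$ is
\[
L[w]=\{f\in L\mid fy_i=q^{2(w_i-1)}f\ \text{ for all } i\}.
\]
Different words give different eigenvalues. We call $L$ \emph{thin} if it has a basis
of weight vectors with distinct weights. A submodule of a thin module is spanned by a
part of this basis, so subquotients of thin modules are thin.

By \eqref{e:hecke} we have $g_iy_i=y_{i+1}g_i+cy_i$ and $g_iy_{i+1}=y_ig_i-cy_i$.
Hence the formula
\[
f\phi_i=f\Bigl(g_i-\frac{c\zeta}{\zeta-1}\Bigr),\qquad \zeta=q^{2(w_i-w_{i+1})},
\]
defines a map $\phi_i:L[w]\to L[w^i]$, and the quadratic relation gives
\begin{equation}\label{e:square}
f\phi_i\phi_i=\frac{(\zeta-q^2)(\zeta-q^{-2})}{(\zeta-1)^2}\,f .
\end{equation}
The scalar vanishes exactly when $|w_i-w_{i+1}|=1$.

\begin{lemma}\label{l:irr}
Let $L$ be thin. Suppose that for each $w\in D_\theta$ there is a non--zero
$f_w\in L[w]$, and that $f_w\phi_i=0$ whenever $|w_i-w_{i+1}|=1$. Then these vectors
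span an irreducible submodule of $L$.
\end{lemma}

\begin{proof}
If $|w_i-w_{i+1}|>1$, then $w^i\in D_\theta$, and $f_w\phi_i$ is a non--zero multiple
of $f_{w^i}$ by \eqref{e:square}. So the span is stable under all $g_i$ and is a
submodule. A shortest chain of adjacent exchanges from one word to another exchanges
only letters whose order differs in the two words. For two words of $D_\theta$ it
therefore never exchanges $j$ and $j+1$. Thus a submodule containing one $f_w$
contains all of them.
\end{proof}

For a word $\kappa$, let $I(\kappa)$ be the module induced from the character of
$\C[y_1^{\pm1},\dots,y_N^{\pm1}]$ of weight $\kappa$. It has a generator $e$ of weight
$\kappa$ and the basis $eg_u$ $(u\in\mathfrak S_N)$. Given a word $w$, choose a
shortest chain of adjacent exchanges from $\kappa$ to $w$, at the places
$i_1,\dots,i_h$ say, and put $e_w=e\phi_{i_1}\cdots\phi_{i_h}$.

\begin{lemma}\label{l:ps}
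{\rm (i)} The vectors $e_w$ form a basis of $I(\kappa)$ and do not depend on the
chains. In particular $I(\kappa)$ is thin.

{\rm (ii)} Two irreducible modules with a common weight are isomorphic.
\end{lemma}

\begin{proof}
(i) We have $e_w=eg_u+(\text{terms } eg_{u'} \text{ with } u' \text{ shorter})$, where
$u$ is the permutation of places that takes $\kappa$ to $w$. So the $e_w$ are a basis.
Each of them spans its weight space, and is fixed by its leading term.

(ii) If the weight is $\kappa$, both modules are quotients of $I(\kappa)$. Every proper
submodule of $I(\kappa)$ lies in the span of the $e_w$ with $w\neq\kappa$, so
$I(\kappa)$ has only one maximal submodule.
\end{proof}

\begin{prop}\label{p:L}
Let $\kappa=\kappa(\theta)$. The vectors $e_w$ $(w\in D_\theta)$ span an irreducible
submodule $L_\theta$ of $I(\kappa)$, and $\F(L_\theta)\cong V_\theta$.
\end{prop}

\begin{proof}
Let $w\in D_\theta$ and $|w_i-w_{i+1}|=1$. These two letters have the opposite order in
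$\kappa$, so some shortest chain from $\kappa$ to $w$ ends with their exchange. Then
$e_w=e_{w^i}\phi_i$, and $e_w\phi_i=0$ by \eqref{e:square}. Lemma \ref{l:irr} gives the
first assertion.

The map $v\mapsto e\otimes v$ identifies $(\pi^{(N)}_{a_1,\dots,a_N},V^{\otimes N})$
with $\F(I(\kappa))$. The reversed word $\bar\kappa$ lies in $D_\theta$, so
$L_\theta=e_{\bar\kappa}\Hh_N=e_{\bar\kappa}H_N$. By exactness, $\F(L_\theta)$ is the
submodule $e_{\bar\kappa}\otimes V^{\otimes N}$ of $\F(I(\kappa))$.

Pass from $\kappa$ to $\bar\kappa$ by carrying
$\kappa_{N-1},\kappa_{N-2},\dots,\kappa_1$ in turn to the right end. This is a shortest
chain. It exchanges the pairs $\kappa_i,\kappa_j$ $(i<j)$ in the order of the factors
of $R_\theta$, and it does so at the places $N+i-j$, $N+i-j+1$. Hence
\[
e_{\bar\kappa}\otimes v=e\otimes\check R_\theta v,\qquad
\check R_\theta=\prod_{i<j}\check R_{N+i-j,\,N+i-j+1}(q^{a_i-a_j}),
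\]
with the factors in the same order. On the other hand, moving all the $P_{i,j}$ in
$R_\theta$ to the right replaces the indices $i,j$ of each factor $\check R_{i,j}$ by
these very places. So $R_\theta$ is $\check R_\theta$ multiplied on the right by a
permutation of the tensor factors, and the two operators have the same image.
\end{proof}

\subsection{Adding a column}

Let $\ch$ denote the $U_q(\mathfrak{sl}_n)$--character. The skew Schur function
$s_\theta$ is the sum of $e^{\operatorname{wt}T}$ over the semi--standard tableaux $T$
of shape $\theta$ with entries in $\{1,\dots,n\}$, where an entry $\epsilon$
contributes the weight of $v_\epsilon$.

\begin{prop}\label{p:col}
{\rm (i)} $\ch V_\theta=s_\theta$. In particular $V_\theta=0$ if some $m_i>n$.

{\rm (ii)} $V_{\bs{m_1,\dots,m_r,n}}\cong V_{\bs{m_1,\dots,m_r}}$ for all $r\ge0$.
\end{prop}

\begin{proof}
Let $\theta=\bs{m_1,\dots,m_r}$, $N=|\theta|$ and $m\ge1$. Let $\chi$ be the
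one--dimensional $\Hh_m$--module $g_i\mapsto q$, $y_i\mapsto q^{2(N+m-i)}$. Over $H_m$
it is the module of constant polynomials. So by (W), $\F(\chi)$ has the basis
$v_{\epsilon_1}\wedge\dots\wedge v_{\epsilon_m}$ $(\epsilon_1>\dots>\epsilon_m)$. Its
character is $s_{\bs m}$, and it is the trivial module if $m=n$. If $r=0$, then
$\chi\cong L_{\bs m}$ by Lemma \ref{l:ps}(ii). This proves (i) for one column and (ii)
for $r=0$.

Now let $r\ge1$, and put $\theta'=\bs{m_1,\dots,m_r,m}$ and
$\theta''=\bs{m_1,\dots,m_{r-1},m_r+m}$. Consider
\[
J=(L_\theta\otimes\chi)\otimes_{\Hh_N\otimes\Hh_m}\Hh_{N+m}
 =(L_\theta\otimes\chi)\otimes_{H_N\otimes H_m}H_{N+m}.
\]
Comparing \eqref{e:action} with the coproduct, we see that
$\F(J)\cong V_\theta\otimes\F(\chi)$. The module $J$ has the basis $e_wg_u$, where
$w\in D_\theta$ and $u$ runs over the shortest coset representatives. Replacing the
$g_i$ by the $\phi_i$ in a reduced expression of each $u$ is a unitriangular change of
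basis. So $J$ is thin, and its weights are the shuffles of the words of $D_\theta$ with
$(N+m,\dots,N+1)$. The shuffles in which $N$ stands to the left of $N+1$ form
$D_{\theta'}$, and the others form $D_{\theta''}$. By Lemma \ref{l:ps}(ii) the
composition factors of $J$ are $L_{\theta'}$ and $L_{\theta''}$, once each. Therefore
\begin{equation}\label{e:two}
V_\theta\otimes\F(\chi)\ \text{ has a two--step filtration with the factors }
V_{\theta'} \text{ and } V_{\theta''}.
\end{equation}

We also have $s_\theta s_{\bs m}=s_{\theta'}+s_{\theta''}$: attach the new column to
the left of the last box of $\theta$ if its top entry does not exceed the entry of that
box, and below that box otherwise. So (i) follows by induction on the number of
columns. If $m=n$, then $\F(\chi)$ is trivial and $V_{\theta''}=0$, and \eqref{e:two}
gives (ii).
\end{proof}

\section{The coinvariant algebra and the decomposition}

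\subsection{The coinvariant algebra}

Put $x_i=z_i^{-1}$ and $\Pol=\C[x_1,\dots,x_N]$, graded by $\deg x_i=1$. Let
$\Lambda\subset\Pol$ be the ring of symmetric polynomials and $\Lambda_+$ its part of
positive degree. The coinvariant algebra is $C_N=\Pol/\Lambda_+\Pol$.

To $\alpha\in\Z_{\ge0}^N$ we attach a word $w(\alpha)$. Rank the places $1,\dots,N$ by
decreasing $\alpha_i$, taking places with equal $\alpha_i$ from right to left, and let
$w(\alpha)_i$ be the rank of the place $i$. The next lemma is the usual triangularity
of Cherednik's operators (cf.\ \cite{TU}).

\begin{lemma}\label{l:tri}
The ring $\Pol$ is stable under $\Hh_N$. The monomials of each degree can be ordered so
that, for all $i$,
\[
x^\alpha y_i=q^{2(w(\alpha)_i-1)}x^\alpha+(\text{lower monomials}).
\]
\end{lemma}

\begin{proof}
Order the monomials first by $\sum\alpha_i^2$, then by $\sum i\alpha_i$, and then
arbitrarily. In the new variables
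\[
\xi_{i,j}=q-c\,\frac{x_i}{x_i-x_j}(1-K_{i,j}).
\]
Let $i<j$. The polynomial $\frac{x_i}{x_i-x_j}(1-K_{i,j})x^\alpha$ equals
$x^\alpha+\cdots$ if $\alpha_i>\alpha_j$, zero if $\alpha_i=\alpha_j$, and
$-K_{i,j}x^\alpha+\cdots$ if $\alpha_i<\alpha_j$. In the omitted monomials the exponents
of $x_i,x_j$ lie strictly between $\alpha_i$ and $\alpha_j$, so these are lower than
$x^\alpha$. In the third case $K_{i,j}x^\alpha$ is lower as well. Thus $\xi_{i,j}$ is
triangular, with the diagonal entry $q^{-1}$ if $\alpha_i>\alpha_j$ and $q$ otherwise.
In particular $\xi_{i,j}^{\pm1}$ and $g_{i,j}$ preserve $\Pol$.

By \eqref{e:Y}, a place $j\ne i$ contributes to the diagonal entry of
$(Y_i^{(N)})^{-1}$ the factor $q$ if it is ranked before $i$, and $q^{-1}$ if it is
ranked after $i$. With $w=w(\alpha)$, the diagonal entry of $y_i$ is therefore
$q^{(N-1)+(w_i-1)-(N-w_i)}=q^{2(w_i-1)}$.
\end{proof}

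Since the action commutes with $\Lambda$, the algebra $C_N$ is a graded
$\Hh_N$--module.

\begin{prop}\label{p:coinv}
We have $C_N\cong\bigoplus_{|\theta|=N}L_\theta$, and the summand $L_\theta$ lies in
degree $t(\theta)$.
\end{prop}

\begin{proof}
By Lemma \ref{l:tri}, $\Pol=\bigoplus_w\Pol_w$, where $\Pol_w$ is the generalized joint
eigenspace of the $y_i$ of weight $w$. Each $\Pol_w$ is a graded $\Lambda$--module, and
its Hilbert series counts the $\alpha$ with $w(\alpha)=w$.

This count is classical (cf.\ \cite{S}). Let $w\in D_\theta$, and write
$\alpha_i=\lambda_{w_i}$ and $\lambda_{N+1}=0$. Then $w(\alpha)=w$ if and only if
$\lambda_j-\lambda_{j+1}\ge1$ for $j\in\Cut(\theta)$ and
$\lambda_j-\lambda_{j+1}\ge0$ for the other $j\le N$. Since
$\sum\alpha_i=\sum_j j(\lambda_j-\lambda_{j+1})$, the Hilbert series of $\Pol_w$ is
\[
\frac{\tau^{t(\theta)}}{(1-\tau)(1-\tau^2)\cdots(1-\tau^N)} .
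\]
Let $f_w$ span the one--dimensional component of $\Pol_w$ of degree $t(\theta)$. It is a
vector of weight $w$. As $\Pol$ has no zero divisors, the subspace
$\Lambda f_w\subset\Pol_w$ has the same Hilbert series as $\Pol_w$. Hence
\[
\Pol_w=\Lambda f_w .
\]
It follows that the classes of the $f_w$ form a basis of $C_N$, so $C_N$ is thin.

If $\{w_i,w_{i+1}\}=\{j,j+1\}$, the passage from $w$ to $w^i$ adds $j$ to
$\Cut(\theta)$ or removes it. So $f_w$ and $f_{w^i}$ have different degrees. But
$\phi_i$ preserves the degree, and therefore $f_w\phi_i=0$ in $C_N$. By Lemma
\ref{l:irr} the $f_w$ with $w\in D_\theta$ span an irreducible submodule of $C_N$, and
by Lemma \ref{l:ps}(ii) it is isomorphic to $L_\theta$.
\end{proof}

\subsection{The decomposition}

For $N=s+nl$ put $d_N=sl+nl(l-1)/2$.

\begin{prop}\label{p:fock}
Let $N=s+nl$ with $l\ge\max(k,1)$. There is an isomorphism of $\Uq$--modules
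\[
(F_M/H'_-F_M)^k\cong\F\bigl(C_N^{\,d_N+k}\bigr).
\]
\end{prop}

\begin{proof}
Put $h=(M-N)/n$. The vectors $u_j$ with $j>M-N$ are the $z^{-m}v_\epsilon$ with
$m\ge h$. So by (W) and exactness, $V_M^N=\F((x_1\cdots x_N)^h\Pol)$. Division by the
symmetric monomial $(x_1\cdots x_N)^h$ identifies this module with $\F(\Pol)$. The
wedge $u_M\wedge\dots\wedge u_{M-N+1}$ then has $s$ exponents equal to $l$, and $n$
exponents equal to each of $l-1,\dots,0$. Thus $V_M^{N,j}=\F(\Pol^{d_N+j})$ for all
$j\in\Z$, and this space is zero for $j<0$.

Let $p_b=x_1^b+\dots+x_N^b$. We claim that
\begin{equation}\label{e:B}
B_{-b}\,\rho(\omega)=\rho(p_b\,\omega)\qquad(1\le b\le k,\ \omega\in V_M^{N,k-b}).
\end{equation}
We may assume that $\rho(\omega)=u_{k_1}\wedge u_{k_2}\wedge\cdots$ is normally ordered,
and must show that the terms $z_i^{-b}$ with $i>N$ contribute nothing. The degree of
$\rho(\omega)$ is at most $l-b$, so $k_j=M-j+1$ for $j>N-nb$ by \eqref{e:tail}. After
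$k_i$ is replaced by $k_i+nb$, the $nb+1$ factors at the places $i-nb,\dots,i$ have
their indices among the $nb$ integers $k_i+1,\dots,k_i+nb$. Their wedge vanishes by
(W), which proves \eqref{e:B}.

Consequently the isomorphism $\rho:\F(\Pol^{d_N+k})\to F_M^k$ carries
$\sum_{b\ge1}p_b\,\F(\Pol^{d_N+k-b})$ onto $(H'_-F_M)^k$. Since the $p_b$ generate the
ideal $\Lambda_+\Pol$ and $\F$ is exact, the proposition follows.
\end{proof}

For a border strip with $|\theta|\equiv s \pmod n$ we define
\[
\deg\theta=t(\theta)-d_{|\theta|}
=t(\theta)+\frac{|\theta|(n-|\theta|)}{2n}-\frac{s(n-s)}{2n}.
\]
Let $BS_s$ be the set of border strips $\bs{m_1,\dots,m_r}$ with all $m_i\le n$, with
$m_r<n$, and with $m_1+\dots+m_r\equiv s\pmod n$. The empty strip belongs to $BS_0$.

\begin{thm}[Takemura \cite{T}]\label{t:main}
With respect to the level--$0$ action of $\Uq$,
\[
F_M/H'_-F_M\;\cong\;\bigoplus_{\theta\in BS_s}V_\theta ,
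\]
and the summand $V_\theta$ lies in degree $\deg\theta$.
\end{thm}

\begin{proof}
Fix $k\ge 0$ and $N=s+nl$ with $l\ge\max(k,1)$. Propositions \ref{p:fock},
\ref{p:coinv} and \ref{p:L} give
\[
(F_M/H'_-F_M)^k\cong\bigoplus_{|\theta|=N,\ \deg\theta=k}V_\theta .
\]
By Proposition \ref{p:col}(i) we may omit the strips with some $m_i>n$. Appending a
column of height $n$ to a strip $\theta$ does not change $V_\theta$, by Proposition
\ref{p:col}(ii). Nor does it change $\deg\theta$, since it increases both $t(\theta)$
and $d_{|\theta|}$ by $|\theta|$. Deleting all final columns of height $n$, we obtain
the sum over the $\theta\in BS_s$ with $\deg\theta=k$ and $|\theta|\le N$.

It remains to see that every $\theta\in BS_s$ appears. Let $|\theta|=s+nl'$. The last
$j$ columns of $\theta$ contain at most $nj-1$ boxes. Hence $r>l'$ if $l'\geq 1$, and in
all cases
\[
t(\theta)\ge\sum_{j=1}^{l'}(|\theta|-nj+1)=d_{|\theta|}+l' .
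\]
So $\deg\theta\ge l'\ge0$, and $\deg\theta=k$ implies $|\theta|\le N$.
\end{proof}

Taking characters and using Proposition \ref{p:col}(i), we recover the formula of
\cite{KKN}, normalized so that the highest weight vector has degree zero.

\begin{cor}
$\displaystyle\sum_{k\ge0}\tau^k\ch V(\Lambda_s)^k
=\sum_{\theta\in BS_s}\tau^{\deg\theta}s_\theta$.
\end{cor}

\begin{rmk}
The summands $V_\theta$ are irreducible $\Uq$--modules. This is a separate result,
which \cite{T} quotes from \cite{C,AK}. It was not used above.
\end{rmk}

\subsection{An $\mathfrak{sl}_2$ example}

For $n=2$ and $M=0$ the first terms of Theorem \ref{t:main} are as follows.
\[
\begin{array}{c|l|l}
\deg\theta & \theta & \dim V_\theta\\ \hline
0 & \emptyset & 1\\
1 & \bs{1,1} & 3\\
2 & \bs{1,2,1} & 4\\
3 & \bs{2,1,1},\ \bs{1,2,2,1} & 3,\ 4\\
4 & \bs{1,1,1,1},\ \bs{2,1,2,1},\ \bs{1,2,2,2,1} & 5,\ 4,\ 4
\end{array}
\]
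The totals $1,3,4,7,13$ are the dimensions of the first homogeneous components of the
basic module of $\widehat{\mathfrak{sl}}_2$.

\end{document}
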